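\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Coarse}{\mathbf{Coarse}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the rectification of coarse groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coarse group is a coarse space with operations that satisfy the group axioms up to uniformly bounded error. Leitner and Vigolo asked whether every coarse group is isomorphic to an actual group with a compatible coarse structure. We show that the answer is negative. A counterexample is the coarse kernel of any real character with dense image of the free group of rank two, equipped with its bi-invariant word metric. There is also a coarsely abelian counterexample. In the positive direction, we show that every coarse group embeds in an actual group with a compatible coarse structure, and that the coarse kernel of a Brooks quasimorphism lies at bounded distance from a subgroup.
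\end{abstract}
\maketitle

\section{Introduction}

In the monograph \cite{LV}, Leitner and Vigolo developed the theory of \emph{coarse groups}, the internal groups in the category of coarse spaces. The basic examples are groups with a bi-invariant metric and, more generally, groups with a compatible coarse structure, which they call \emph{coarsified set-groups}. In the category of metric spaces and Lipschitz maps, every internal group is isomorphic to a group with a bi-invariant metric \cite[Appendix B.2]{LV}. In the coarse category the axioms hold only up to bounded error, and further examples appear, such as the \emph{coarse kernel} $\{g\mid |\varphi(g)|\le R\}$ of a quasimorphism $\varphi$. These may still be isomorphic to actual groups: a strip around an irrational line in $\Z^2$ is far from every subgroup, but it is isomorphic to $\Z$. It was left open in \cite{LV} whether every coarse group is isomorphic to a coarsified set-group, with coarse kernels in the free group suggested as a source of counterexamples. We call \emph{rectifiable} the coarse groups that are isomorphic to a coarsified set-group.

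A related comparison was made by Clementino and Montoli \cite{CM}, between internal groups in $V$-categories and $V$-groups, for a quantale $V$. They describe compatible structures through invariance by shifting. This lets them generate such a structure from the decompositions of an element as a product, and decide when a semidirect product carries the lexicographic structure. For Lawvere's quantale \cite{Law}, symmetric $V$-groups are groups with a bi-invariant metric that may take the value $\infty$.

In this paper we settle the rectification problem. A generated structure of a similar kind shows that every coarse group embeds in a coarsified set-group (Theorem \ref{embedding}). A metric that is an instance of the lexicographic structure gives an obstruction to rectifiability. Because it has infinite distances, an approximate identity in a semidirect product becomes exact in the quotient, and this forces an integrality property of approximate powers. We deduce that the coarse kernel of the character of $F(a,b)$ with $a\mapsto 1$, $b\mapsto\sqrt2$ is not rectifiable. The same holds for every finite real combination of Brooks quasimorphisms whose homogenization has two rationally independent values (Theorem \ref{main}). To our knowledge, these are the first non-rectifiable coarse groups. Some hypothesis of this kind is needed, since the coarse kernel of a single Brooks quasimorphism is always rectifiable (Theorem \ref{brooks}).

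We first fix the terminology on metric groups and coarse spaces, and observe that a rectifiable coarse group has approximate powers with uniform constants. We then prove the embedding theorem. Next we study approximate powers in a family of split extensions, and transfer the result to the free group. The last two sections treat Brooks quasimorphisms and a coarsely abelian counterexample (Theorem \ref{abelian}).

\section{Metric groups and coarse spaces}

Let $P_+$ be the quantale $([0,\infty],\geq,+)$. By a \emph{metric group} we mean a symmetric $P_+$-group, that is, a group with a pseudometric $d$, with values in $[0,\infty]$, such that
\[d(xy,x'y')\le d(x,x')+d(y,y').\]
Equivalently, $d$ is invariant under left and right shifts (see \cite[Proposition 3.1]{CM} and the correction in \cite[Section 5]{CM2}). It is determined by the conjugation-invariant norm $|x|=d(1,x)$.

\begin{examples}\label{examples}
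\begin{enumerate}
\item Let $(r_i)_{i\in I}$ be a family of elements of a group, with weights $\lambda_i\ge0$. The \emph{generated structure} has norm
\[|x|=\inf\Big\{\sum_{j=1}^n\lambda_{i_j}\;\Big|\;x=\prod_{j=1}^n g_jr_{i_j}^{\pm1}g_j^{-1}\Big\},\]
where $\inf\emptyset=\infty$. This is how a final structure is computed in the proof of \cite[Proposition 6.4]{CM}. For free groups the idea goes back to Graev \cite{Graev}.

\item Throughout, $F$ is the free group on $a,b$, with the structure generated by $a$ and $b$, both of weight $1$. This is the \emph{cancellation metric} of \cite{BGKM}. We write $\len(g)$ for the ordinary length of the reduced word $g$.

\item Let $A$ be an abelian metric group with an isometric automorphism $t$. Form $A\rtimes\Z$, with $(\beta,i)(\beta',i')=(\beta+t^i\beta',i+i')$. The \emph{lexicographic structure} is
\[\lex((\beta,i),(\beta',i'))=\begin{cases}d(\beta,\beta')&\text{if }i=i',\\ \infty&\text{otherwise.}\end{cases}\]
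It makes $A\rtimes\Z$ a metric group by \cite[Theorem 7.4]{CM}, applied with the discrete $P_+$-structure on $\Z$. One can also see this directly, since the conjugates of $(\beta,0)$ are the elements $(t^i\beta,0)$.
\end{enumerate}
\end{examples}

A \emph{coarse space} \cite{Roe} is a set $X$ with a collection $\E$ of relations on $X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, opposites and composites. A metric induces the coarse structure consisting of the relations on which it is bounded.

A map $f$ is \emph{controlled} if $f\times f$ sends entourages to entourages. It is a \emph{coarse embedding} if, in addition, inverse images of entourages are entourages. Two maps $f,f'$ into $X$ are \emph{close} if all the pairs $(f(p),f'(p))$ lie in a single entourage. We then write $f(p)\approx f'(p)$, so this symbol always includes uniformity in the variables. Coarse spaces and closeness classes of controlled maps form a category $\Coarse$ with finite products.

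\section{Basic results on coarse groups}

\begin{definition}[\cite{LV}]
A \emph{coarse group} is an internal group in $\Coarse$. Thus it is a coarse space $X$ with a point $e$ and controlled maps $(x,y)\mapsto x*y$ and $x\mapsto x^{-1}$ such that
\[(x*y)*z\approx x*(y*z),\qquad e*x\approx x\approx x*e,\qquad x*x^{-1}\approx e\approx x^{-1}*x.\]
A \emph{coarse homomorphism} is a controlled map $f$ with $f(x*y)\approx f(x)*f(y)$. A \emph{coarsified set-group} is a group with a coarse structure for which its operations are controlled.
\end{definition}

Every metric group is a coarsified set-group. An isomorphism of coarse groups is a coarse homomorphism that is invertible in $\Coarse$.

A subset $K$ of a metric group is a \emph{coarse subgroup} if $1\in K=K^{-1}$ and, for some $r<\infty$, every element of $KK$ is within distance $r$ of an element of $K$. Choose $x*y\in K$ with $d(x*y,xy)\le r$. Then
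\[d(x*y,x'*y')\le d(x,x')+d(y,y')+2r,\]
and the group axioms hold with error at most $4r$. So $K$ is a coarse group, independent of the choices made. If $K'\subseteq K$ are coarse subgroups and $K$ lies in a bounded neighbourhood of $K'$, then the inclusion is an isomorphism.

\begin{prop}\label{powers}
Let $K$ be a rectifiable coarse subgroup of a metric group. There is an integer $C\ge1$ such that, for every $x\in K$, there is a sequence $\psi(1),\psi(2),\dots$ in $K$ with
\[d(\psi(1),x)\le C,\qquad d(\psi(i+j),\psi(i)\psi(j))\le C\quad\text{for all }i,j\ge1.\]
\end{prop}

\begin{proof}
Let $\theta\colon\Gamma\to K$ be an isomorphism from a coarsified set-group, and let $\theta'$ represent its inverse. We have $\theta\theta'(x)\approx x$ and $\theta(gg')\approx\theta(g)*\theta(g')\approx\theta(g)\theta(g')$. Take $\psi(n)=\theta(\theta'(x)^n)$.
\end{proof}

The point is that $C$ does not depend on $x$. All our counterexamples will violate this property.

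\section{The embedding into a free group}

Let $(X,\E)$ be a coarse group, and let $F(X)$ be the free group on symbols $[x]$, for $x\in X$. For $E\in\E$, consider the set of words
\[R_E=\{[x][y][z]^{-1}\mid (x*y,z)\in E\}.\]
Let $d_E$ be the structure on $F(X)$ generated by $R_E$, with all weights $1$. Since $d_{E\cup E'}\le\min(d_E,d_{E'})$, the relations on which some $d_E$ is bounded form a coarse structure. With it, $F(X)$ is a coarsified set-group.

For a word $\omega=[x_1]^{\eps_1}\cdots[x_k]^{\eps_k}$, with $\eps_i=\pm1$, not necessarily reduced, put
\[\ev(\omega)=(\cdots((e*x_1^{\eps_1})*x_2^{\eps_2})\cdots)*x_k^{\eps_k}.\]

\begin{lemma}\label{deletion}
For every $E\in\E$ and $L\ge1$ there is $E'\in\E$ with the following property. If $\omega$ has length at most $L$, and $\omega'$ is obtained from $\omega$ by deleting a subword $[x][x]^{-1}$, $[x]^{-1}[x]$, or $r^{\pm1}$ with $r\in R_E$, then $(\ev(\omega),\ev(\omega'))\in E'$.
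\end{lemma}

\begin{proof}
The axioms give $(p*x)*x^{-1}\approx p\approx(p*x^{-1})*x$. For $(x*y,z)\in E$ they give $(p*x)*y\approx p*z$, and therefore
\[((p*x)*y)*z^{-1}\approx p,\qquad ((p*z)*y^{-1})*x^{-1}\approx p.\]
Let $p$ be the value of the part of $\omega$ that precedes the deleted subword. The part that follows it multiplies both sides on the right by the same elements, at most $L$ times. Since $*$ is controlled, the resulting pairs lie in one entourage.
\end{proof}

\begin{theorem}\label{embedding}
For every coarse group $X$, the map $\eta\colon X\to F(X)$, $x\mapsto[x]$, is a coarse homomorphism and a coarse embedding. If the coarse structure of $X$ is induced by a real-valued metric, then that of $F(X)$ is induced by a real-valued bi-invariant metric.
\end{theorem}

\begin{proof}
Given $E\in\E$, choose $E_1\in\E$ containing $(e*e,e)$ and all the pairs $(x*e,y)$ with $(x,y)\in E$. Then $R_{E_1}$ contains $[e][e][e]^{-1}$ and $[x][e][y]^{-1}$, so $d_{E_1}([x],[y])\le2$ for $(x,y)\in E$. Hence $\eta$ is controlled. It is a coarse homomorphism because $d_\Delta([x][y],[x*y])\le1$, where $\Delta$ is the diagonal.

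Now fix $E$ and $n$, and suppose that $d_E([x],[y])\le n$. Then
\begin{equation}\label{conj}
[x][y]^{-1}=\prod_{i=1}^m g_ir_i^{\eps_i}g_i^{-1},\qquad m\le n,\quad r_i\in R_E,\quad\eps_i=\pm1.
\end{equation}
We claim that the $g_i$ can be chosen of length bounded in terms of $n$ alone. At most $3n+2$ generators occur in $[x]$, $[y]$ and the $r_i$. Sending all the other generators to $1$, we see that \eqref{conj}, as an equation in the $g_i$, has a solution in a free group of rank at most $3n+2$. Up to renaming the generators there are finitely many such equations. Choosing one solution for each solvable equation proves the claim.

The word $\omega=\big(\prod_i g_ir_i^{\eps_i}g_i^{-1}\big)[y]$ therefore has length at most some $L=L(n)$. It reduces freely to $[x]$. After deleting the subwords $r_i^{\eps_i}$, it reduces freely to $[y]$. Each process takes at most $L$ deletions. By Lemma \ref{deletion}, the pair $(e*x,e*y)$ lies in an entourage depending only on $E$ and $n$, and so does $(x,y)$. Thus $\eta$ is a coarse embedding.

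Finally, suppose that $\E$ is induced by a real-valued metric $d$. Take the structure on $F(X)$ generated by all the words $[x][y][z]^{-1}$, with weights $1+d(x*y,z)$. It is finite, since $[x]=[x][x][x]^{-1}$, and every nontrivial element has norm at least $1$. A bound on the total weight bounds both the number of factors and the numbers $d(x*y,z)$, and conversely. Hence this metric induces the given coarse structure on $F(X)$.
\end{proof}

\section{Split extensions}

Fix a finite set $W$, and give $\Z^W$ its $\ell^1$-norm. For $n\ge1$, let $A_n$ be the group of functions $\beta\colon\Z/n\to\Z^W$, with
\[\|\beta\|=\sum_i\|\beta(i)\|,\qquad (t\beta)(i)=\beta(i-1).\]
Let $L_n=A_n\rtimes\Z$, with the lexicographic structure. There are homomorphisms
\[h\colon L_n\to\Z,\quad h(\beta,j)=j,\qquad\qquad s\colon L_n\to\Z^W,\quad s(\beta,j)=\sum_i\beta(i).\]
The map $s$ is non-expansive, and $h$ takes equal values on elements at finite distance.

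An approximate homomorphism $\Z\to\Z^W$ can have any real slope. The next result says that, if it lifts to $L_n$ over the identity of $\Z$, then its slope is almost integral.

\begin{prop}\label{integral}
Let $Q\ge1$ and $n\ge4Q^3$ be integers, and put $N=(2Q+1)n+1$. Suppose that $\chi\colon\{1,\dots,N\}\to L_n$ satisfies $h(\chi(1))=1$ and
\[\lex(\chi(i+j),\chi(i)\chi(j))\le Q\qquad\text{whenever }i+j\le N.\]
Then there is $v\in\Z^W$ such that
\[\|s(\chi(n))-nv\|\le4Q^3\qquad\text{and}\qquad\|s(\chi(1))-v\|\le Q+1.\]
\end{prop}

\begin{proof}
The distances in the hypothesis are finite, so $\chi(j)=(\beta_j,j)$ for some $\beta_j\in A_n$. Put $k=2Q+1$. For $j\in\{n,kn\}$ we have $t^j=1$, so that
\[\chi(j)\chi(1)=(\beta_j+\beta_1,j+1),\qquad\chi(1)\chi(j)=(\beta_1+t\beta_j,j+1).\]
Both are within $Q$ of $\chi(j+1)$, whence $\|t\beta_j-\beta_j\|\le2Q$. In particular,
\begin{equation}\label{osc}
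\|\beta_j(i)-\beta_j(i')\|\le2Q\qquad\text{for }i,i'\in\Z/n,\ j\in\{n,kn\}.
\end{equation}

Comparing $\chi(kn)$ with $\chi(n)^k$ gives $\|\beta_{kn}-k\beta_n\|\le(k-1)Q=2Q^2$. These functions have values in $\Z^W$. Hence $\beta_{kn}=k\beta_n$ outside a set $J\subseteq\Z/n$ with $|J|\le2Q^2<n$. For $i,i'\notin J$, \eqref{osc} gives
\[k\,\|\beta_n(i)-\beta_n(i')\|\le2Q<k.\]
So $\beta_n$ has a constant value $v\in\Z^W$ outside $J$. On $J$ it differs from $v$ by at most $2Q$, again by \eqref{osc}. Summing over $\Z/n$ yields the first inequality. The second follows from the first and from $\|s(\chi(n))-n\,s(\chi(1))\|\le(n-1)Q$.
\end{proof}

\section{Coarse kernels}

For a nonempty reduced word $w$, the \emph{Brooks quasimorphism} $\varphi_w\colon F\to\Z$ counts the occurrences of $w$ in a reduced word, overlaps allowed, and subtracts the occurrences of $w^{-1}$ \cite{Brooks}. We recall the usual description of its defect.

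A \emph{copy} of $w$ is an oriented segment labelled $w$ in the Cayley tree of $F$. For an oriented segment $\sigma$ of positive length and vertices $p,q$, put $\eps(\sigma;p,q)=0$ if $\sigma$ is not contained in $[p,q]$. Otherwise put $\eps(\sigma;p,q)=1$ or $-1$, according as the orientations agree or not. Then $\varphi_w(p^{-1}q)$ is the sum of $\eps(\sigma;p,q)$ over the copies $\sigma$ of $w$.

Three vertices $p,q,r$ span a possibly degenerate tripod. It has a centre $o$, legs $[o,p]$, $[o,q]$, $[o,r]$, and sides $[p,q]$, $[q,r]$, $[p,r]$. Call $\sigma$ \emph{crossing} if it lies in a side and has $o$ as an interior vertex. Any other segment in a side lies in a leg, so
\begin{equation}\label{tripod}
\eps(\sigma;p,q)+\eps(\sigma;q,r)=\eps(\sigma;p,r)\qquad\text{unless $\sigma$ is crossing.}
\end{equation}
Each side contains fewer than $\len(w)$ crossing copies of $w$.

Let $W$ be a finite nonempty set of nonempty reduced words, of length at most $\ell$. Put $\Phi=(\varphi_w)_{w\in W}\colon F\to\Z^W$ and $D=3\ell|W|$. By \eqref{tripod},
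\[\|\Phi(gg')-\Phi(g)-\Phi(g')\|\le D.\]
The differences $\Phi(g^{n+1})-\Phi(g^n)$ are eventually constant, as one sees by writing $g$ as a conjugate of a cyclically reduced word. Hence $\overline\Phi(g)=\lim_n\Phi(g^n)/n$ belongs to $\Z^W$, and
\[\|\Phi(g^p)-p\,\overline\Phi(g)\|\le D\qquad\text{for all }p\in\Z.\]

For $c\in\R^W$, put $\varphi=\langle c,\Phi\rangle$, $\overline\varphi=\langle c,\overline\Phi\rangle$, $\mu=\max_w|c_w|$, and
\[K_R=\{g\in F\mid|\varphi(g)|\le R\}.\]
Suppose that $\overline\varphi(g_0)\ne0$ for some $g_0$, and let $R\ge|\overline\varphi(g_0)|+2\mu D$. For any $R'$ and $g\in K_{R'}$ there is an integer $p$, with $|p|\le R'/|\overline\varphi(g_0)|$, such that $gg_0^p\in K_R$. So $K_{R'}$ lies in a bounded neighbourhood of $K_R$. Since $K_RK_R\subseteq K_{2R+\mu D}$, it follows that $K_R$ is a coarse subgroup, and that its isomorphism class does not depend on such $R$. It is the \emph{coarse kernel} of $\varphi$.

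We now map $F$ to the groups $L_n$. The first coordinate of the map is modelled on the Fox derivative \cite{Fox}. The second counts a marker word, in the spirit of the subword constructions of \cite{HS}. We use the infinitely many markers
\[y_m=ba^mb\qquad(m\ge1),\]
because a single multiplication disturbs only a few of them.

\begin{lemma}\label{transfer}
For each $n\ge1$ there are maps $\rho_m\colon F\to L_n$, for $m\ge1$, such that:
\begin{enumerate}
\item $s\rho_m=\Phi$ and $h\rho_m=\varphi_{y_m}$;
\item given $g,g'\in F$, we have $\lex(\rho_m(gg'),\rho_m(g)\rho_m(g'))\le D$ for all but at most $3$ values of $m$;
\item given an integer $C$ and $g,g'\in F$ with $d(g,g')\le C$, we have $\lex(\rho_m(g),\rho_m(g'))\le5CD$ for all but at most $12C$ values of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an oriented segment $\sigma$, let $\sigma_0$ be its first vertex and $\sigma_1$ its first edge, both taken in the orientation of $\sigma$. Fix $m$. For a vertex $u\in[p,q]$, let $H(u;p,q)$ be the sum of $\eps(\tau;p,q)$ over the copies $\tau$ of $y_m$ with $\tau_1\subseteq[p,u]$. Let $\delta_{w,i}\in A_n$ have as value at $i\bmod n$ the basis vector indexed by $w$, and vanish elsewhere. Define
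\[\rho_m(g)=\Big(\sum_{w\in W}\sum_\sigma\eps(\sigma;1,g)\,\delta_{w,H(\sigma_0;1,g)},\ \varphi_{y_m}(g)\Big),\]
where $\sigma$ runs through the copies of $w$ contained in $[1,g]$. Property (1) is immediate.

(2) Consider the tripod spanned by $1,g,gg'$. If a side contains a crossing copy of $y_m$, then the centre lies on a maximal run of $a$-edges of that side, and this run has length $m$. So each side accounts for at most one value of $m$. Take any $m$ for which there is no crossing copy of $y_m$.

For a vertex $u$ of the tripod, put $H(u)=\sum_\tau\eps(\tau_1;1,u)$, where $\tau$ runs through the copies of $y_m$ contained in a leg. Every copy of $y_m$ in a side lies in a leg, and a copy in a leg lies in each side that contains its first edge. Since \eqref{tripod} always holds for single edges, we obtain
\[H(u;p,q)=H(u)-H(p)\]
for every side $[p,q]$ and every vertex $u\in[p,q]$. In particular $H(g)=\varphi_{y_m}(g)$, and the second coordinates of $\rho_m(g)\rho_m(g')$ and $\rho_m(gg')$ agree. Translating $[1,g']$ to $[g,gg']$, we see that the difference of their first coordinates is
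\[\sum_{w\in W}\sum_\sigma\big(\eps(\sigma;1,g)+\eps(\sigma;g,gg')-\eps(\sigma;1,gg')\big)\,\delta_{w,H(\sigma_0)},\]
with $\sigma$ running through the copies of $w$ in the tripod. Only crossing copies contribute, so the norm is at most $D$.

(3) It is enough to treat $g'=gu\xi u^{-1}$, with $\xi\in\{a^{\pm1},b^{\pm1}\}$. We have $\rho_m(1)=1$ and $\lex(\rho_m(\xi),1)\le D$. Apply (2) three times to the product $g\cdot u\cdot\xi\cdot u^{-1}$, and once to $u\cdot u^{-1}$. Outside $12$ values of $m$, the successive distances in the list
\[\rho_m(g'),\quad\rho_m(g)\rho_m(u)\rho_m(\xi)\rho_m(u^{-1}),\quad\rho_m(g)\rho_m(u)\rho_m(u^{-1}),\quad\rho_m(g)\]
are at most $3D$, $D$ and $D$, by the invariance of $\lex$ under shifts.
\end{proof}

\begin{lemma}\label{few}
For $g\in F$ and $p\in\Z$, there are at most $\len(g)$ values of $m$ with $\varphi_{y_m}(g^p)\ne0$.
\end{lemma}

\begin{proof}
Assume $g\ne1$ and $p\ne0$. Write $g=uzu^{-1}$, reduced as written, with $z$ cyclically reduced. The reduced form of $g^p$ is $uz^pu^{-1}$. If $z$ is a power of $a$, this word has at most $\len(g)$ letters $b^{\pm1}$. Otherwise all its runs of letters $a^{\pm1}$ have length at most $\len(g)$.
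\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a finite real linear combination of Brooks quasimorphisms of $F$. If $\overline\varphi$ takes two values that are linearly independent over $\Q$, then the coarse kernel of $\varphi$ is not isomorphic to any coarsified set-group.
\end{theorem}

\begin{proof}
Let $\overline\varphi(g_1)$ and $\overline\varphi(g_2)$ be linearly independent over $\Q$. Represent the coarse kernel by $K_R$, with $R\ge1+4\mu D$. Suppose that it is rectifiable, and let $C$ be given by Proposition \ref{powers}.

(a) \emph{Choice of the constants.} Put $Q=D+5CD$. The set
\[S=\{\langle c,z\rangle\mid z\in\Z^W,\ \|z\|\le6Q\}\]
is finite. So there are $\vartheta>0$ and a nonempty open interval $I\subseteq(0,1)$ at distance at least $\vartheta$ from $S$. Choose $n\ge4Q^3$ with $(R+4\mu Q^3)/n<\vartheta$, put $N=(2Q+1)n+1$, and choose an integer
\[M>N^2(3+12C)+12C+6+\len(g_1)+\len(g_2).\]

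(b) \emph{Choice of the element.} Let $x_0=baba^2b\cdots ba^Mb$. Then $\varphi_{y_m}(x_0)=1$ for $1\le m\le M$. The group $\Z\overline\varphi(g_1)+\Z\overline\varphi(g_2)$ is dense in $\R$. Hence there are $p,q\in\Z$ such that
\[z=\Phi(x_0)+p\,\overline\Phi(g_1)+q\,\overline\Phi(g_2)\in\Z^W\]
satisfies $\langle c,z\rangle\in I$. Put $x=x_0g_1^pg_2^q$. Then $\|\Phi(x)-z\|\le4D$, and so $x\in K_R$. Let $\psi$ be the sequence in $K_R$ that Proposition \ref{powers} provides for $x$.

(c) \emph{Choice of the marker.} We look for $m\le M$ such that $\chi=\rho_m\psi$ satisfies
\begin{gather}
\lex(\chi(i+j),\chi(i)\chi(j))\le Q\quad\text{whenever }i+j\le N,\label{c1}\\
\lex(\chi(1),\rho_m(x))\le5CD,\label{c2}\\
h(\rho_m(x))=1.\label{c3}
\end{gather}
By Lemma \ref{transfer}, condition \eqref{c1} excludes at most $N^2(3+12C)$ values of $m$, and \eqref{c2} at most $12C$. Outside $6$ further values,
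\[h(\rho_m(x))=\varphi_{y_m}(x_0)+\varphi_{y_m}(g_1^p)+\varphi_{y_m}(g_2^q).\]
By Lemma \ref{few}, the last two terms vanish outside $\len(g_1)+\len(g_2)$ values. By the choice of $M$, a suitable $m$ exists.

(d) \emph{The contradiction.} By \eqref{c2} and \eqref{c3} we have $h(\chi(1))=1$. Proposition \ref{integral} gives $v\in\Z^W$ with
\[\|\Phi(\psi(n))-nv\|\le4Q^3,\qquad\|\Phi(\psi(1))-v\|\le Q+1.\]
Since $\psi(n)\in K_R$, the first inequality gives $|\langle c,v\rangle|\le(R+4\mu Q^3)/n<\vartheta$. The second, together with \eqref{c2}, gives
\[\|z-v\|\le4D+5CD+Q+1\le6Q.\]
So $\langle c,z-v\rangle$ is a point of $S$ at distance less than $\vartheta$ from $\langle c,z\rangle\in I$. This contradicts the choice of $I$.
\end{proof}

\begin{corollary}
For a nonzero homomorphism $\varphi\colon F\to\R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] the coarse kernel of $\varphi$ is rectifiable;
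\item[(ii)] $\varphi(a)$ and $\varphi(b)$ are linearly dependent over $\Q$;
\item[(iii)] each $K_R$ lies in a bounded neighbourhood of the ordinary kernel of $\varphi$.
\end{enumerate}
In particular, there is a countable coarse group, defined by a real-valued metric, that is not rectifiable.
\end{corollary}

\begin{proof}
(i)$\implies$(ii) follows from Theorem \ref{main} with $W=\{a,b\}$.

(ii)$\implies$(iii): the image of $\varphi$ is cyclic, generated by some $\varphi(g_0)$. For $g\in K_R$ there is $p$, with $|p|\le R/|\varphi(g_0)|$, such that $\varphi(gg_0^p)=0$.

(iii)$\implies$(i): the inclusion of the ordinary kernel is an isomorphism of coarse groups.
\end{proof}

\section{Brooks quasimorphisms}

In contrast with Theorem \ref{main}, the coarse kernel of a single Brooks quasimorphism can be rectified inside $F$ itself.

\begin{theorem}\label{brooks}
For every nonempty reduced word $w$ we have $\overline{\varphi}_w\ne0$, and the coarse kernel of $\varphi_w$ lies in a bounded neighbourhood of a subgroup of $F$ on which $\varphi_w$ vanishes. In particular, it is rectifiable.
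\end{theorem}

\begin{proof}
Write $\varphi=\varphi_w$ and $\ell=\len(w)$. Exchanging $a$ with $b$ if necessary, we may assume that $w$ is not a power of $a$. Replacing $b$ by $b^{-1}$ if necessary, we may also assume that neither $w$ nor $w^{-1}$ has the form $a^ib^j$ with $i\ne0$ and $j>0$.

Call \emph{block} a reduced word that begins with $b^\ell$ and ends with $b^{-\ell}$. The inverse of a block is a block. If $z_1,\dots,z_r$ are blocks and $|k_i|\ge\ell$ for $0<i<r$, then
\begin{equation}\label{blocks}
\varphi(a^{k_0}z_1a^{k_1}\cdots z_ra^{k_r})=\varphi(z_1)+\dots+\varphi(z_r).
\end{equation}
Indeed, the word is reduced. A subword of length $\ell$ that straddles an end of some $z_i$ has the excluded form, or is the inverse of a word of that form.

(a) \emph{Every integer is the value of a block.} By \eqref{blocks}, the values of the blocks form a subgroup of $\Z$. So it suffices to find two blocks whose values differ by $1$.

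Write $w=a^iw_0a^j$, where $w_0$ begins and ends with a letter $b^{\pm1}$. Choose signs $\eps,\eps'$ with $\eps i\ge0$ and $\eps'j\ge0$, taking them equal if $ij\ge0$. Put $w'=a^{\eps\ell}w_0a^{\eps'\ell}$. An occurrence of $w^{\pm1}$ in $w'$ must contain all the letters $b^{\pm1}$ of $w'$, and $w_0\ne w_0^{-1}$. Hence $\varphi(w')=1$.

Put $w''=a^{\eps\ell}$ if $\eps=\eps'$, and $w''=a^{\eps\ell}b^\ell a^{\eps'\ell}$ otherwise. In the second case $ij<0$, so an occurrence of $w^{\pm1}$ in $w''$ would properly contain $b^\ell$, which is impossible. Thus $\varphi(w'')=0$ in both cases. Consider the blocks
\[b^\ell a^{\eps\ell}\cdot w'\cdot a^{\eps'\ell}b^{-\ell}\qquad\text{and}\qquad b^\ell a^{\eps\ell}\cdot w''\cdot a^{\eps'\ell}b^{-\ell}.\]
A subword of length $\ell$ that straddles one of the dots is a power of $a$. So their values differ by $1$.

If $z$ is a block of value $1$, then \eqref{blocks} gives $\overline\varphi(za^\ell)=1$. Hence the coarse kernel $K_R$ is defined.

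(b) \emph{For every $R'$ there is $r$ such that each $g\in K_{R'}$ is within distance $r$ of a block of value $0$.} For suitable signs, $z=b^\ell a^{\pm1}ga^{\pm1}b^{-\ell}$ is reduced. It is a block, $d(z,g)\le2\ell+2$, and $\varphi(z)$ lies in a finite set depending only on $R'$. For each $k$ in this set, fix a block $u_k$ of value $-k$. Then $za^\ell u_{\varphi(z)}$ is the required block.

(c) \emph{The subgroup.} Enumerate $K_R$ as $x_1,x_2,\dots$, and put $p_n=2n\ell$ and $q_n=p_n+\ell$. The elements $a^{-p_n}x_na^{p_n}$ lie in $K_{R+2D}$. By (b) there are a constant $r$ and blocks $z_n$ of value $0$ with $d(z_n,a^{-p_n}x_na^{p_n})\le r$. Put
\[\gamma_n=a^{p_n}z_na^{-q_n}.\]
Invariance under shifts gives $d(\gamma_n,x_n)\le r+\ell$.

The numbers $p_1,q_1,p_2,q_2,\dots$ are distinct multiples of $\ell$. Therefore, in a reduced word in the symbols $\gamma_n^{\pm1}$, consecutive blocks are separated by a power $a^k$ with $|k|\ge\ell$. By \eqref{blocks}, $\varphi$ vanishes on the subgroup generated by the $\gamma_n$. This subgroup is contained in $K_R$, and $K_R$ lies in its $(r+\ell)$-neighbourhood.
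\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{brooks} do not cover all integer combinations of Brooks quasimorphisms. We do not determine here which of these have rectifiable coarse kernel.
\end{remark}

\section{Abelian coarse groups}

A coarse group is \emph{coarsely abelian} if $x*y\approx y*x$. This does not imply rectifiability either, and the obstruction is again the integrality of a slope.

\begin{theorem}\label{abelian}
The free abelian group of countably infinite rank, with its $\ell^1$-metric, has a coarse subgroup that is not rectifiable.
\end{theorem}

\begin{proof}
Choose a countable, linearly independent, dense subset $S$ of the unit ball of the real Hilbert space $\ell^2$. This can be done inductively, since finite-dimensional subspaces have empty interior. Let $A\subseteq\ell^1(S)$ be the free abelian group on the basis vectors $e_\xi$, for $\xi\in S$. Let $\pi\colon\ell^1(S)\to\ell^2$ be the bounded linear map with $\pi(e_\xi)=\xi$, and put
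\[K=\{x\in A\mid\|\pi(x)\|\le1\}.\]
For $x,y\in K$, choose $\xi\in S$ within $1/2$ of $\pi(x+y)/2$. Then $x+y-2e_\xi\in K$, so $K$ is a coarse subgroup. It is unbounded, because for each $k$ the set $S$ has $k$ distinct elements of norm at most $1/k$.

Suppose that $K$ is rectifiable. Let $x\in K$, and take $C$ and $\psi$ as in Proposition \ref{powers}. As in Hyers' argument \cite{Hyers}, the inequalities $\|\psi(mn)-m\psi(n)\|\le mC$ show that $\psi(n)/n$ converges to some $v\in\ell^1(S)$, with
\[\|\psi(n)-nv\|\le C\qquad\text{for all }n\ge1.\]
Suppose that $k$ distinct coordinates $v_1,\dots,v_k$ of $v$ are not integers. Since $\psi(n)$ has integer coordinates,
\[\sum_{i=1}^k\big(1-\cos(2\pi nv_i)\big)\le2\pi\sum_{i=1}^k\operatorname{dist}(nv_i,\Z)\le2\pi C.\]
The Ces\`aro mean over $n$ of the left-hand side is $k$. So only finitely many coordinates of $v$ are not integers, and since $v\in\ell^1(S)$, its support is finite.

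As $\psi(n)\in K$, we have $\pi(v)=0$. Linear independence of $S$ gives $v=0$. Hence $\|\psi(1)\|\le C$ and $\|x\|\le2C$. This holds for every $x\in K$, contradicting the unboundedness of $K$.
\end{proof}

\end{document}
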